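# Quantum Hamiltonians with weak random abstract perturbation: a necessary and sufficient condition for localization at the bottom of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger operators on $\mathbb R^n$ and on layers $\mathbb R^n\times(0,d)$ which carry an abstract perturbation $\mathcal L(\varepsilon\omega_k)$ in each cell of a lattice. Here $\mathcal L$ is an analytic family of relatively bounded symmetric operators, the $\omega_k$ are independent with a common Hölder continuous law, and $\varepsilon$ is small. For $n\ge3$, and for real $\mathcal L$ if $n=2$, we prove that the bottom of the spectrum is dynamically localized if and only if a single perturbed cell scatters the unperturbed ground state. The restriction on $n$ cannot be dropped. No sign condition is imposed, the spectrum need not expand, and the randomness may first become visible at any order in $\varepsilon$. We compute the leading term of the ground state energy of a typical large box and show that localization extends up to it. In particular, we obtain localization for weak, purely magnetic alloy-type perturbations.

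## 1. Introduction

A random Hamiltonian shows *Anderson localization* in an energy interval if its spectrum there is pure point with exponentially decaying eigenfunctions. It shows *dynamical localization* if wave packets with energies in the interval do not spread. Both are expected near the bottom of the spectrum, however weak the disorder. When the operator depends non-monotonically on the random variables, three difficulties arise. The bottom of the spectrum is hard to locate, an initial length scale estimate is not automatic, and a Wegner estimate may be unavailable.

Borisov, Täufer and Veselić [BTV], continuing [BGV], treated abstract single site perturbations $\mathcal L(t)=t\mathcal L_1+t^2\mathcal L_2+t^3\mathcal L_3(t)$. Let $\Lambda_0+t\Lambda_1+t^2\Lambda_2+\dots$ be the lowest periodic eigenvalue of one perturbed cell. They proved localization at the bottom of the spectrum in two situations:

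- if $\Lambda_1<0$, in an interval of length $C\varepsilon$;
- if $\Lambda_1=0$, $\Lambda_2<0$, $\mathcal L_2\le0$, and the support of the law satisfies a further inequality, in an interval of length $C\varepsilon^2$.

Both results also assume commutator bounds for $\mathcal L$ and boundary regularity of the cell ground state. The case $\Lambda_1=0$, $\Lambda_2>0$, which contains random magnetic fields, was left open.

For sign-changing potentials, Klopp [K2] proved weak disorder localization in intervals of size $\varepsilon$. On $\mathbb Z^3$, Elgart [E] and Cao and Elgart [CE] came within $C\varepsilon^2$ of the unperturbed edge. Under a reflection symmetry, Klopp and Nakamura [KN] characterized the generalized alloy-type potentials with Lifshitz tails. Potentials that change the ground state only locally appear as exceptions there and in [KLNS, §11.4]. For random magnetic fields, Nakamura [N] proved Lifshitz tails at zero energy. Ghribi, Hislop and Klopp [GHK] noted that no Wegner estimate is known at that energy, and proved localization at internal band edges under a first-order condition. Erdős and Hasler [EH] treated non-vanishing planar fields that fluctuate on all small scales.

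Our main results are the following.

1. A necessary and sufficient condition for localization at the bottom of the spectrum (Theorem 2.1; proof in Section 8 and Appendix A).
2. An explicit localization interval in every dimension, ending to leading order at the ground state energy of a typical box (Theorem 2.3; proof in Sections 5–8). This contains both localization theorems of [BTV], without their auxiliary hypotheses.
3. Localization for weak alloy-type magnetic fields without a background field (Section 4.3).
4. Counterexamples to the criterion for $n=1$, and for complex perturbations if $n=2$ (Section 4.4).

The proof has two parts. First, a change of unknown in each cell reduces the low-energy problem to one of two model forms, which we analyse with correctors as in homogenization. Second, we run a multi-scale analysis in which a Cartan-type estimate replaces the Wegner estimate. That idea is due to Bourgain [B] and was developed by Krüger [Kr], for lattice models with bounded densities. Our version allows Hölder continuous laws and second order or non-local perturbations. It borrows the resampling procedure of Moser and Tardos [MT].

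As in [BTV], the single site perturbations do not overlap. We do not treat laws with atoms, and for $n\le2$ an explicitly described class of exceptional perturbations remains unclassified.

## 2. Definitions and results for operators on layers

Let $\Pi=\mathbb R^n\times(0,d)$, with points $x=(x',x_{n+1})$. Let $\Gamma\subset\mathbb R^n$ be a lattice with fundamental parallelepiped $\square'$ and dual lattice $\Gamma^*$. Put $\square=\square'\times(0,d)$ and $\square_k=\square+k$, and let $\chi_k$ be the indicator of $\square_k$. A *box of side* $L\in\mathbb N$ is a $\Gamma$-translate of $L\square'\times(0,d)$.

Let $\mathcal H^0=-\Delta+V_0(x_{n+1})$, with $V_0$ real and bounded, and with a Dirichlet or Neumann condition on each component of $\partial\Pi$. The transversal operator has eigenvalues $\Lambda_0+\tau_j$, where $0=\tau_0<\tau_1<\dots$. Its real eigenfunctions $\psi_j$ are normalized in $L^2(\square)$, and $\Psi_0:=\psi_0>0$.

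We consider bounded operators
$$\mathcal L(t)=t\mathcal L_1+t^2\mathcal L_2+t^3\mathcal L_3(t):W^{2,2}(\square)\to L^2(\square),$$
symmetric on functions satisfying the boundary conditions on $\partial\Pi$. The operator $\mathcal L_3(t)$ and its derivative are bounded for small real $t$. For $\xi\in[-1,1]^\Gamma$, let $\mathcal H^\varepsilon(\xi)$ be $\mathcal H^0$ plus a copy of $\mathcal L(\varepsilon\xi_k)$ in each $\square_k$. For small $\varepsilon>0$ it is self-adjoint on the domain of $\mathcal H^0$.

Let $\omega=(\omega_k)$ be independent with common law $\mu$ on $[-1,1]$, and let $\Sigma_\varepsilon$ be the almost sure spectrum of $\mathcal H=\mathcal H^\varepsilon(\omega)$. We call $\mathcal H$ *localized in* $I$ if almost surely its spectrum in $I$ is pure point with exponentially decaying eigenfunctions, and
$$\mathbb E\sup_{|h|\le1}\|\chi_xh(\mathcal H)1_I(\mathcal H)\chi_y\|_{\rm HS}^2\le Ce^{-|x-y|^\zeta},\qquad x,y\in\Gamma.\tag{2.1}$$
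Here $h$ runs over Borel functions, and $C,\zeta>0$ may depend on $\varepsilon$.

### The cell problem

For a union of cells $B$, let $W(B)$ consist of the functions in $W^{1,2}(B)$ that vanish on the Dirichlet part of $\partial\Pi$. Let $W_0(B)$ consist of those that also vanish on the lateral boundary. Write $W=W(\square)$ and $W_0=W_0(\square)$. Put
$$q_0(u,v)=(\nabla u,\nabla v)+((V_0-\Lambda_0)u,v),\qquad q_0[u]=q_0(u,u),\qquad \|u\|_W^2=q_0[u]+\|u\|^2 .$$
Forms are linear in the first argument, and a subscript indicates the region of integration. The operator $\mathcal L(t)$ defines a bounded form $l_t$ on $W$ of norm $O(t)$; see Section 5.1.

Since $q_0$ is coercive on $W_0$, for small $t$ there is a unique minimizer $\Psi(t)$ of $q_0+l_t$ in $\Psi_0+W_0$. Define
$$F(t)v=(q_0+l_t)(v,\Psi(t))\quad(v\in W),\qquad \lambda(t)=F(t)\Psi_0=(q_0+l_t)[\Psi(t)].$$
The functional $F(t)$ vanishes on $W_0$. It represents the flux of $\Psi(t)$ through the lateral boundary. We have
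$$\lambda(t)=\Lambda_1t+a_2t^2+O(t^3),\qquad \Lambda_1=(\mathcal L_1\Psi_0,\Psi_0).$$

We call $\mathcal L$ **transparent** if $F(t)=0$ for all small $t$. Equivalently, the equation $(\mathcal H^0+\mathcal L(t))\Psi=\Lambda_0\Psi$, with one perturbed cell, has a weak solution equal to $\Psi_0$ outside that cell.

**Assumption A.** $\mathcal L(t)$ is analytic at $t=0$, and for some $\alpha>0$ we have $\mu(J)\le C|J|^\alpha$ for all intervals $J$.

**Theorem 2.1.** *Let Assumption A hold. Suppose that $n\ge3$, or that $n=2$ and $\mathcal L(t)$ commutes with complex conjugation. Then, for all sufficiently small $\varepsilon>0$, the operator $\mathcal H^\varepsilon(\omega)$ is localized in a neighbourhood of $\min\Sigma_\varepsilon$ if and only if $\mathcal L$ is not transparent.*

This follows at once from the next three theorems.

**Theorem 2.2.** *Let $n\ge1$, let $\mathcal L$ be transparent, and let $\varepsilon$ be small. For every $\xi$, the operator $\mathcal H=\mathcal H^\varepsilon(\xi)$ satisfies $\min\sigma(\mathcal H)=\Lambda_0$. For every $I=[\Lambda_0,\Lambda_0+\eta]$ with $\eta>0$,*
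$$\sum_{y\in\Gamma}\sup_{t\in\mathbb R}\|\chi_ye^{-it\mathcal H}1_I(\mathcal H)\chi_0\|=\infty.\tag{2.2}$$

### The typical edge

Let $\mathcal L$ be analytic and not transparent. Comparing the orders of vanishing of $\lambda$ and $F$, we are in exactly one of two cases.

**Case P.** $\lambda(t)=at^\kappa+O(t^{\kappa+1})$ with $a\ne0$, and $\|F(t)\|^2=O(t^{\kappa+1})$. We put
$$\bar e=a\,\mathbb E\,\omega_0^\kappa .$$

**Case S.** $F(t)=t^rf+O(t^{r+1})$ with $f\neq0$, and $\lambda(t)=at^{2r}+O(t^{2r+1})$, where $a$ may vanish. We put $\kappa=2r$.

In Case S we have $f(\Psi_0)=0$, so $|f(v)|^2\le Cq_0[v]$ on $W$. For $\theta\in\mathbb R^n$, let $g(\theta)$ be the best constant in this inequality for $\theta$-quasiperiodic $v$. With $\hat f_j(z)=f(e^{iz\cdot x'}\psi_j)$,
$$g(\theta)=\sum_{j\ge0}\sum_{k^*\in\Gamma^*}\frac{|\hat f_j(\theta+k^*)|^2}{|\theta+k^*|^2+\tau_j},\qquad\theta\notin\Gamma^*.\tag{2.3}$$
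Thus $g$ is bounded, and continuous off $\Gamma^*$. By the Floquet decomposition, its mean $\bar g$ over $\mathbb R^n/\Gamma^*$ satisfies
$$\bar g=\sup_{v\in W(\Pi)}\frac{|f(v)|^2}{q_0[v]_\Pi}=-\inf_{v\in W(\Pi)}\big(q_0[v]_\Pi-2\operatorname{Re}f(v)\big).\tag{2.4}$$
Let $p=f(x'\Psi_0)\in\mathbb C^n$, $X=\omega_0^r$ and $\bar X=\mathbb EX$. We put
$$\bar e=a\,\mathbb EX^2-\bar g\operatorname{Var}X-\bar X^2\big(g(0)+|\operatorname{Im}p|^2\big).\tag{2.5}$$
We call $\mathcal L$ **exceptional** if Case S holds and $g(\theta)+g(-\theta)=2a$ for all $\theta\notin\Gamma^*$.

In the situations of [BTV], and some others, analyticity is not needed.

**Assumption D.** $\mu$ has a density of bounded variation. Either $\Lambda_1\ne0$, or else $\Lambda_1=0$, $a_2\le0$ and $(a_2,F'(0))\ne(0,0)$.

Under Assumption D, Case P or Case S holds with $\kappa\le2$. The family is not exceptional, since $a\le0<\bar g$ in Case S.

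Let $\beta_1=4/3$, and $\beta_n=2$ for $n\ge2$.

**Theorem 2.3.** *Let $n\ge1$. Suppose either that Assumption A holds and $\mathcal L$ is neither transparent nor exceptional, or that Assumption D holds.*

*(i) There is $e_*<\bar e$ such that, for small $\varepsilon$,*
$$\Lambda_0-C\varepsilon^\kappa\le\min\Sigma_\varepsilon\le\Lambda_0+e_*\varepsilon^\kappa .$$

*(ii) For every $\eta>0$ and all sufficiently small $\varepsilon$, the operator is localized in $(-\infty,\Lambda_0+(\bar e-\eta)\varepsilon^\kappa]$.*

*(iii) If $\Lambda_1\ne0$ and $1<\beta<\beta_n$, then for all sufficiently small $\varepsilon$ it is localized in $(-\infty,\Lambda_0+\varepsilon\Lambda_1\mathbb E\omega_0-\varepsilon^\beta]$.*

*(iv) Let $K>\kappa/2$, and let $E_1$ be the lowest Dirichlet eigenvalue of a box of side $\lceil\varepsilon^{-K}\rceil$. Then $\varepsilon^{-\kappa}(E_1-\Lambda_0)\to\bar e$ in probability as $\varepsilon\to0$.*

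By (iv), the interval in (ii) exhausts, to leading order, the part of the spectrum created by rare configurations. We make no claim about higher energies.

**Theorem 2.4.** *If $n\ge3$, or if $n=2$ and $\mathcal L(t)$ commutes with complex conjugation, then $\mathcal L$ is not exceptional.*

## 3. Operators on the entire space

All four theorems hold for perturbations of $-\Delta$ in $L^2(\mathbb R^n)$, with the same proofs. One omits the variable $x_{n+1}$, puts $\Lambda_0=0$ and $\Psi_0=|\square'|^{-1/2}$, and keeps only the mode $j=0$.

## 4. Examples

### 4.1. First and second order

If $\Lambda_1\ne0$, Case P holds with $\kappa=1$.

Let $\Lambda_1=0$, and define $g$ from $f=F'(0)$, which may vanish. Put $v=y+\Psi'(0)$. Expanding $(q_0+l_t)[\Psi(t)+ty]$ to second order in two ways gives
$$a_2+q_0[y]+2\operatorname{Re}f(y)=(\mathcal L_2\Psi_0,\Psi_0)+q_0[v]+2\operatorname{Re}(v,\mathcal L_1\Psi_0).$$
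Minimizing over periodic $y$, and then over $y\in W(\Pi)$, we obtain $\Lambda_2=a_2-g(0)$ and
$$a_2-\bar g=(\mathcal L_2\Psi_0,\Psi_0)+\inf_{v\in W(\Pi)}\big(q_0[v]_\Pi+2\operatorname{Re}(v,\mathcal L_1\Psi_0)\big).\tag{4.1}$$
If (4.1) is non-zero, then $\kappa=2$ and $\mathcal L$ is not exceptional. The same is true if $\Lambda_2<0$, because testing with $e^{i\theta\cdot x'}y$ for periodic $y$ gives $\liminf_{\theta\to0}g(\theta)\ge g(0)>a_2$.

Minimality of $\Psi(t)$ gives $a_2\le(\mathcal L_2\Psi_0,\Psi_0)$. Hence the hypotheses of either localization theorem of [BTV] imply Assumption D.

### 4.2. Linear families

Let $\mathcal L(t)=t\mathcal L_1$, with $\mu$ Hölder continuous. If $\mathcal L_1\Psi_0=0$, the family is transparent. Otherwise $\Lambda_1\ne0$ or (4.1) is negative. So in every dimension the bottom of the spectrum is localized for small $\varepsilon$ if and only if $\mathcal L_1\Psi_0\ne0$.

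### 4.3. Random magnetic field

Let $A$ be a real $C^1$ vector field on $\overline\square$ that vanishes on $\partial\square$ and has $dA\ne0$. Let $\mathcal L(t)=(i\nabla+tA)^2+\Delta$, with $\mu$ Hölder continuous. Then
$$(q_0+l_t)[\Psi_0\varphi]=\int\Psi_0^2\,|(i\nabla+tA)\varphi|^2 .$$
Thus $\Lambda_1=0$, and (4.1) equals $\inf_\varphi\int_\Pi\Psi_0^2|A+i\nabla\varphi|^2$. This is positive, since a local $L^2$-limit of gradients is closed. So Theorem 2.3 applies with $\kappa=2$.

If $0\in\operatorname{supp}\mu$, then $\min\Sigma_\varepsilon=\Lambda_0$. The spectrum does not expand, yet the operator is localized in $[\Lambda_0,\Lambda_0+c\varepsilon^2]$.

### 4.4. Counterexamples in low dimension

For $n=1$, take the vector potential $(h(x_1),0)$ with real $h\in C_0^\infty(\square')$ and $\int h\ne0$. Every $\mathcal H^\varepsilon(\xi)$ is gauge equivalent to $\mathcal H^0$, so there is no localization. The family is not transparent, since the solution changes phase across the cell.

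For $n=2$, let $\mathcal D=\partial_1+i\partial_2$, $z=x_1+ix_2$ and $z_0\in\square'$. Choose a smooth $h(x')$ equal to $(z-z_0)^{-3}$ outside a compact subset of $\square'$. The function $\mathcal Dh$ is then supported in $\square'$. Put
$$\mathcal L(t)=(\mathcal D+t\,\mathcal Dh)^*(\mathcal D+t\,\mathcal Dh)-\mathcal D^*\mathcal D .$$
Then $\mathcal H^\varepsilon(\xi)\ge\Lambda_0$. The function $h_\xi=\varepsilon\sum_k\xi_kh(\cdot-k)$ is bounded in $C^1$, and $e^{-h_\xi}\Psi_0$ is a solution at energy $\Lambda_0$. An $L^2$ solution would be this function times a square integrable entire function, hence zero. So (2.2) holds by Lemma 8.5 below.

This family is not transparent. Otherwise $\Psi(t)-e^{-th}\Psi_0$, with $\Psi(t)$ continued by $\Psi_0$, would be a non-zero $L^2$ solution for one perturbed cell.

## 5. Perturbation theory and the minimum of the spectrum

From now on $\Lambda_0=0$. Unless stated otherwise, constants $c,C>0$ are independent of $\varepsilon$, of the box and of the configuration. We write $f_k$ for the translate of a functional $f$ to $\square_k$.

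### 5.1. Quadratic forms

Let $\mathcal N$ be the operator of the form $\|\cdot\|_W^2$ on $W$. Its domain lies in $W^{2,2}(\square)$, by separation of variables and convexity of $\square'$. A symmetric $\mathcal L$ as above is bounded from $\mathfrak D(\mathcal N)$ to $L^2$. By duality it is bounded from $L^2$ to $\mathfrak D(\mathcal N)^*$, and by interpolation from $W$ to $W^*$.

The resulting form equals $(\mathcal Lu,v)$ whenever $u\in W^{2,2}(\square)$ satisfies the boundary conditions on $\partial\Pi$. Indeed, both equal $(u,\mathcal Lv)$ for $v$ in the dense subspace $\mathfrak D(\mathcal N)\subset W$.

Hence $l_t$ is as regular in $t$ as $\mathcal L(t)$, and the form $q_\xi$ of $\mathcal H^\varepsilon(\xi)$ is the sum of the cell forms $q_0+l_{\varepsilon\xi_k}$. We write $\mathcal H_B$ for the operator of $q_\xi$ on $W_0(B)$.

### 5.2. A change of unknown

On $\square_k$ write $\phi=\phi_k\Psi_0+\phi^\perp$, where $\phi_k=(\phi,\Psi_0)_{\square_k}$. We have $q_0(\Psi_0,\cdot)=0$ on $W$. The Poincaré inequality gives, for cells $\square_k,\square_{k'}$ sharing a face,
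$$\|\phi^\perp\|^2_{W(\square_k)}\le Cq_0[\phi]_k,\qquad|\phi_k-\phi_{k'}|^2\le C\big(q_0[\phi]_k+q_0[\phi]_{k'}\big).\tag{5.1}$$

Define $u=T_\xi\phi$ by $u=\phi_k\Psi(\varepsilon\xi_k)+\phi^\perp$ on $\square_k$. This map preserves lateral traces and equals $I+O(\varepsilon)$ both in $W$ and in $L^2$. It is therefore a bijection of $W(\Pi)$ and of each $W_0(B)$. With $t=\varepsilon\xi_k$,
$$q_\xi[u]_k=q_0[\phi]_k+l_t[\phi^\perp]+2\operatorname{Re}\big(\overline{\phi_k}\,F(t)\phi^\perp\big)+\lambda(t)|\phi_k|^2.\tag{5.2}$$
In Case P, (5.1) and (5.2) give
$$\big|q_\xi[u]_k-q_0[\phi]_k-a\varepsilon^\kappa\xi_k^\kappa|\phi_k|^2\big|\le\tfrac12q_0[\phi]_k+C\varepsilon^{\kappa+1}|\phi_k|^2.\tag{5.3}$$
In Case S, with $\delta=\varepsilon^r$ and $X_k=\xi_k^r$, they give
$$q_\xi[u]_k=q_0[\phi]_k+2\delta X_k\operatorname{Re}\overline{\phi_k}f_k(\phi)+a\delta^2X_k^2|\phi_k|^2+O(\varepsilon)\big(q_0[\phi]_k+\delta^2|\phi_k|^2\big).\tag{5.4}$$
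In both cases
$$q_\xi[u]\ge\tfrac12q_0[\phi]-C\varepsilon^\kappa\|u\|^2,\tag{5.5}$$
which is the lower bound in Theorem 2.3(i).

We shall also use the identity
$$q_0(v,x_i\Psi_0)=\int_\square\Psi_0\,\partial_iv,\qquad 1\le i\le n.\tag{5.6}$$
It shows that the functions $x_i\Psi_0$ are $q_0$-orthonormal, and $q_0$-orthogonal to periodic functions.

### 5.3. Trial functions

**Lemma 5.1.** *Let $B$ have side $L=\lceil\varepsilon^{-K}\rceil$, where $K>\kappa/2$. Under the hypotheses of Theorem 2.3,*
$$\limsup_{\varepsilon\to0}\varepsilon^{-\kappa}\,\mathbb E\min\sigma(\mathcal H_B)\le\bar e .$$
*For a suitable other product measure on $(\operatorname{supp}\mu)^\Gamma$, the inequality is strict.*

*Proof.* Fix a real $\varphi\in C_0^\infty(\square')\setminus\{0\}$.

In Case P, insert $\phi=\varphi(x'/L)\Psi_0$ in (5.3). For the strict inequality, use a constant configuration minimizing $a\xi_0^\kappa$ on $\operatorname{supp}\mu$. This function is non-constant there, because $\mu$ has no atoms.

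In Case S, let $P$ be the quadratic polynomial with $\mathbb EP(X)=\mathbb EXP(X)=0$ and $\mathbb EX^2P(X)=1$. Take small real $\rho,\rho'$, and $\theta$ with $2\theta\notin\Gamma^*$. Give the site $k$ the law
$$\Big(1+\rho\,\frac{X-\bar X}{\operatorname{Var}X}\cos(\theta\cdot k)+\rho'P(X)\Big)d\mu .$$
Then $\mathbb EX_k=\bar X+\rho\cos(\theta\cdot k)$. The spatial mean of $\mathbb EX_k^2$ is $\mathbb EX^2+\rho'$, and that of $\operatorname{Var}X_k$ is $\operatorname{Var}X+\rho'-\rho^2/2$.

Let $w_\theta$ be a $\theta$-quasiperiodic function with $q_0(v,w_\theta)_\square=f(v)$ for all $\theta$-quasiperiodic $v$. Then $q_0[w_\theta]_\square=f(w_\theta)=g(\theta)$. Let $y\in W(\Pi)$ have bounded support, and put $p_*=\bar X\operatorname{Im}p$. Define
$$U=\bar Xw_0+\frac\rho2(w_\theta+w_{-\theta})+\sum_j(X_j-\mathbb EX_j)\,y(\cdot-j),\qquad\phi=\varphi(x'/L)\,e^{i\delta p_*\cdot x'}(\Psi_0-\delta U).$$
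Since $L^{-1}=o(\delta)$, we have $\phi=c_k(\Psi_0+\delta V_k)+o(\delta)$ in $W(\square_k)$, uniformly. Here $|c_k|=|\varphi(k/L)|$ and $V_k=ip_*\cdot(x'-k)\Psi_0-U$. Thus $\|u\|^2=(1+o(1))\sum|c_k|^2$, and by (5.4)
$$q_\xi[u]_k=\delta^2|c_k|^2\big(q_0[V_k]_k+2X_k\operatorname{Re}f_k(V_k)+aX_k^2\big)+o(\delta^2).$$

The expectation of the bracket is a trigonometric polynomial in $k$. Only its mean survives summation against $|c_k|^2$ as $L\to\infty$. By independence and (5.6), that mean is
$$\begin{aligned}&a(\mathbb EX^2+\rho')-\bar X^2\big(g(0)+|\operatorname{Im}p|^2\big)-\frac{\rho^2}4\big(g(\theta)+g(-\theta)\big)\\&\qquad+\Big(\operatorname{Var}X+\rho'-\frac{\rho^2}2\Big)\big(q_0[y]_\Pi-2\operatorname{Re}f(y)\big).\end{aligned}$$
By (2.4), its infimum over $y$ equals
$$\bar e+\rho'(a-\bar g)-\frac{\rho^2}4\big(g(\theta)+g(-\theta)-2\bar g\big).$$

The choice $\rho=\rho'=0$ proves the first claim. For the second, if $a\ne\bar g$, take $\rho=0$ and $\rho'$ of the appropriate sign. If $a=\bar g$, the last bracket has mean zero in $\theta$ and does not vanish identically, since $\mathcal L$ is not exceptional. It is then positive on an open set. Take $\theta$ in that set and $\rho\ne0$. ∎

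Every configuration in $B$ with values in $\operatorname{supp}\mu$ is approximated with positive probability. Hence $\min\Sigma_\varepsilon\le\min\sigma(\mathcal H_B)$ for each such configuration, and Theorem 2.3(i) follows.

## 6. Initial length scale estimate

Let $E_\varepsilon$ be the right endpoint of the interval in Theorem 2.3(ii) or (iii).

**Theorem 6.1.** *For every $K$ there is $c>0$ such that, for small $\varepsilon$ and every box $B$ of side at most $\varepsilon^{-K}$,*
$$\mathbb P\big(\min\sigma(\mathcal H_B)<E_\varepsilon+3\varepsilon^{2\kappa}\big)\le\exp(-\varepsilon^{-c}).$$

Together with (5.5) and Lemma 5.1, this proves Theorem 2.3(iv). Its proof needs two lemmata. For a sequence $z$ on a lattice, $\|Dz\|^2$ denotes the sum of $|z_k-z_{k'}|^2$ over neighbouring sites.

**Lemma 6.2.** *Let $Y_k$ be bounded, centred, independent and identically distributed. Fix $K,\vartheta>0$ and $\beta<\beta_n$. There is $c>0$ such that the following holds for small $s>0$. Given a cube of side at most $s^{-K}$, with probability at least $1-\exp(-s^{-c})$, all $z$ supported in it satisfy*
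$$\vartheta\|Dz\|^2+s\sum_kY_k|z_k|^2\ge-s^\beta\|z\|^2 .$$

*Proof.* Choose $2^J\asymp s^{-2/3}$ if $n=1$, and $2^J\asymp s^{-1}$ otherwise. Let $Y^j$ be the average of $Y$ over dyadic cubes of side $2^j$. By Hoeffding's inequality, with the stated probability, $|Y^j|\le s^{-c}2^{-jn/2}$ for all $j\le J$ on all dyadic cubes of side $2^J$ meeting the given cube.

The difference $Y^j-Y^{j+1}$ has mean zero on each cube of side $2^{j+1}$. There we may subtract from $|z_k|^2$ the squared modulus of the mean of $z$, and use the discrete Poincaré inequality. This yields
$$\Big|\sum_kY_k|z_k|^2\Big|\le Cs^{-c}\Big(2^{-Jn/2}\|z\|^2+S\,\|Dz\|\,\|z\|\Big),\qquad S=\sum_{j<J}2^{j(1-n/2)} .$$
The form in the lemma is thus at least $-C(s^{1-c}2^{-Jn/2}+s^{2-2c}S^2)\|z\|^2$. This suffices for small $c$. ∎

In Case S put $f^\sharp(v)=q_0\big(v,\,w_0-i(\operatorname{Im}p\cdot x')\Psi_0\big)_\square$. By (5.6),
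$$|f^\sharp(v)|^2\le\big(g(0)+|\operatorname{Im}p|^2\big)\,q_0[v]\qquad\text{for all }v\in W.\tag{6.1}$$

**Lemma 6.3.** *For $\phi\in W(\Pi)$ we have $\big|\operatorname{Re}\sum_k\overline{\phi_k}\,(f_k-f_k^\sharp)(\phi)\big|\le Cq_0[\phi]$.*

*Proof.* The functional $J=f-f^\sharp$ vanishes on periodic functions, and $J(x'\Psi_0)=\operatorname{Re}p$. By the Floquet decomposition it suffices to prove
$$|\operatorname{Re}\overline{(v,\Psi_0)}\,J(v)|\le Cq_0[v]$$
for $\theta$-quasiperiodic $v$, with $\theta$ in the Brillouin zone.

Write $v=e^{i\theta\cdot x'}(b\Psi_0+y)$, with $b\in\mathbb C$ and $y$ periodic and orthogonal to $\Psi_0$. Fourier expansion gives $q_0[v]\asymp|\theta|^2|b|^2+\|y\|_W^2$. Moreover,
$$J(v)=ib\,\theta\cdot\operatorname{Re}p+O\big(|\theta|^2|b|+|\theta|\|y\|_W\big),\qquad(v,\Psi_0)=b+O\big(|\theta||b|+|\theta|\|y\|_W\big).$$
The leading product is purely imaginary, and all other products are $O(q_0[v])$. ∎

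*Proof of Theorem 6.1.* Let $u=T_\omega\phi\in W_0(B)$, extended by zero.

In Case P, apply Lemma 6.2 to (5.3), with $z_k=\phi_k$, $Y_k=a\omega_k^\kappa-\bar e$ and $s=\varepsilon^\kappa$. For any $\beta'<\beta_n$ we obtain, with the required probability,
$$q_\omega[u]\ge\tfrac14q_0[\phi]+\big(\bar e\varepsilon^\kappa-\varepsilon^{\kappa\beta'}-C\varepsilon^{\kappa+1}\big)\sum_k|\phi_k|^2 .$$
Since $\sum|\phi_k|^2=(1+O(\varepsilon))\|u\|^2+O(q_0[\phi])$, the claim follows for both choices of $E_\varepsilon$.

In Case S, Lemma 6.3 allows us to replace $X_kf_k$ in the sum of (5.4) by
$$G_k=\bar Xf_k^\sharp+(X_k-\bar X)f_k,$$
at a cost $O(\delta)q_0[\phi]$. Tile $\Pi$ by boxes $Q$ of a fixed side $N$. Let $z_Q$ be the mean of $\phi_k$ over $Q$, and $G_Q=\sum_{k\in Q}G_k$. Let $\|\cdot\|_Q$ be the Hilbert norm dual to $q_0[\cdot]_Q^{1/2}$ on $W(Q)/\mathbb C\Psi_0$.

By (5.1), replacing $\phi_k$ by $z_Q$ costs at most $C_N\delta(q_0[\phi]_Q+\delta^2|z_Q|^2)$. Fix $\vartheta\in(0,1/2)$. For small $\varepsilon$, the Cauchy–Schwarz inequality gives
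$$q_\omega[u]\ge\vartheta q_0[\phi]+\delta^2\sum_Q(Z_Q-C_N\varepsilon)N^n|z_Q|^2,\qquad Z_Q=\frac1{N^n}\Big(a\sum_{k\in Q}X_k^2-\frac{\|G_Q\|_Q^2}{1-2\vartheta}\Big).\tag{6.2}$$
The $Z_Q$ are bounded, independent and identically distributed. By independence and (6.1),
$$\mathbb E\|G_Q\|_Q^2\le N^n\bar X^2\big(g(0)+|\operatorname{Im}p|^2\big)+\operatorname{Var}X\sum_{k\in Q}\|f_k\|_Q^2 .$$

The norm $\|f\|_Q$ decreases as $Q\supset\square$ grows. We claim that $\lim\|f\|_Q^2\le\bar g$ as $Q$ exhausts $\Pi$. Take normalized maximizers orthogonal to $\Psi_0$ on $\square$. A local weak limit $v$ satisfies $q_0[v]_\Pi\le1$ and $|f(v)|^2=\lim\|f\|_Q^2$. Write $v=\varphi(x')\Psi_0+\tilde v$, where $\tilde v$ collects the higher transversal modes. Then $\tilde v\in W(\Pi)$, and $\nabla\varphi\in L^2(\mathbb R^n)$ is a limit of gradients of test functions. So (2.4) gives $|f(v)|^2\le\bar g$.

Most cells of a large $Q$ are far from its lateral boundary. Hence $\mathbb EZ_Q\ge\bar e-\eta/2$ once $\vartheta$ is small and $N$ is large. Fix such $\vartheta$ and $N$, and apply Lemma 6.2 to (6.2) on the lattice $N\Gamma$, with $s=\delta^2$ and $\beta>1$. We conclude as in Case P, since $N^n\sum|z_Q|^2=(1+O(\varepsilon))\|u\|^2+O(q_0[\phi])$. ∎

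## 7. Cartan and Wegner estimates

The first lemma is used under Assumption A. Its constants do not depend on the number of variables. The proof steps through successive derivatives, as in sublevel set estimates of van der Corput type.

**Lemma 7.1.** *Let $\mu$ be Hölder continuous and $b\ge M\ge1$. Let $h$ be holomorphic near $\{z\in\mathbb C^M:\max|z_k|\le9\}$, with $|h|\le e^b$ there. Suppose that $|h(y)|\ge1$ for some $y\in[-1,1]^M$. Then*
$$\mu^{\otimes M}\{|h|\le e^{-t}\}\le\exp(Cb-ct/b),\qquad t>0,$$
*where $c$ and $C$ depend only on $\mu$.*

*Proof.* Passing to $h(z)\overline{h(\bar z)}$, we may assume that $h$ is real at real points. We may also assume $t>10b$.

Put $h_\gamma=\partial^\gamma h/\gamma!$ and let $x\in[-1,1]^M$. Then $|h_\gamma(x)|\le e^b8^{-|\gamma|}$ and $1\le\sum_\gamma|h_\gamma(x)|2^{|\gamma|}$. Since $\sum_\gamma2^{-|\gamma|}=2^M$, some $\gamma'$ satisfies $|h_{\gamma'}(x)|\ge2^{-M}4^{-|\gamma'|}$. Comparing the two bounds gives
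$$|\gamma'|\le3b,\qquad|h_{\gamma'}(x)|\ge e^{-5b}.$$

Put $\epsilon_j=\exp(-t+jt/(6b))$, so that $\epsilon_j<e^{-5b}$ for $j\le3b$. Suppose $|h(x)|\le\epsilon_0$, and follow an increasing chain of multi-indices from $0$ to $\gamma'$. We find $\gamma$ with $|\gamma|=j<3b$, and an index $k$, such that
$$|h_\gamma(x)|\le\epsilon_j,\qquad|\partial_kh_\gamma(x)|>\epsilon_{j+1}.\tag{7.1}$$
There are at most $M2^{M+3b}\le e^{Cb}$ pairs $(\gamma,k)$.

Fix one pair and all variables other than $x_k$, and suppose (7.1) holds at some point of this line. We have $|\partial_kh_\gamma|\le e^b$ for $|z_k|\le7$. By Jensen's formula centred at that point, the functions $\partial_kh_\gamma\pm\epsilon_{j+1}/2$ have at most $Ct$ zeros in $[-1,1]$. So $\{|\partial_kh_\gamma|>\epsilon_{j+1}/2\}$ consists of at most $Ct$ intervals. In each, $\{|h_\gamma|\le\epsilon_j\}$ is an interval of length at most $4e^{-t/(6b)}$.

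By Fubini's theorem, (7.1) has measure at most $Cte^{-\alpha t/(6b)}$. Summing over $(\gamma,k)$ proves the lemma. ∎

The second lemma uses the vector field method of [K1, HK].

Let $P$ denote the form $\sum_k|(u,\Psi_0)_{\square_k}|^2$. By (5.1) there is $c_0\in(0,1/2)$ such that, for $|E|\le c_0$ and small $\varepsilon$,
$$(q_\xi-E+P)[u]\ge c\|u\|_W^2 .\tag{7.2}$$
In particular, a box of side $L$ has at most $L^n$ Dirichlet or periodic eigenvalues up to $c_0$.

**Lemma 7.2.** *Under Assumption D, if $B$ has side $L$, $s>0$ and $E+s\le\bar e\varepsilon^\kappa$, then*
$$\mathbb P\big(\operatorname{dist}(E,\sigma(\mathcal H_B))<s\big)\le C\varepsilon^{-\kappa}L^{2n}s .$$

*Proof.* The eigenvalues $E_j(\omega)$ are Lipschitz. Almost everywhere, the derivative of $E_j$ along a vector field $\mathfrak A$ equals $(\mathfrak Aq_\omega)[u]$ for a normalized eigenfunction $u=T_\omega\phi$. By the eigenvalue equation, we may instead differentiate $(q_\omega-E_j)[T_\omega\phi]$ with $\phi$ and $E_j$ held fixed.

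Let $E_j\le\bar e\varepsilon^\kappa$. Then (5.5) gives $|E_j|+q_0[\phi]\le C\varepsilon^\kappa$.

If $\Lambda_1\ne0$, take $\mathfrak A=\sum_k\partial_{\omega_k}$. Then (5.2) gives $\mathfrak AE_j=\varepsilon\Lambda_1+O(\varepsilon^{3/2})$.

If $\Lambda_1=0$, then $\bar e<0$. Take $\mathfrak A=\sum_k\omega_k\partial_{\omega_k}$ and $f=F'(0)$. We have $tF'(t)=tf+O(t^2)$ and $t\lambda'(t)=t\,l_t'[\Psi(t)]=2a_2t^2+O(t^3)$. Hence, by (5.2),
$$\begin{aligned}\mathfrak AE_j&=2\varepsilon\sum_k\omega_k\operatorname{Re}\overline{\phi_k}f_k(\phi)+2a_2\varepsilon^2\sum_k\omega_k^2|\phi_k|^2+O(\varepsilon^3)\\&=E_j-q_0[\phi]+a_2\varepsilon^2\sum_k\omega_k^2|\phi_k|^2+O(\varepsilon^3)\le\tfrac12\bar e\varepsilon^2 .\end{aligned}$$

In both cases $\mathfrak AE_j$ has a fixed sign and modulus at least $c\varepsilon^\kappa$. Let $h$ vanish above $E+s$ and have derivative $1_{(E-s,E+s)}$. Then $|\sum_jh(E_j)|\le2sL^n$. Integrating by parts in each variable gives
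$$c\varepsilon^\kappa\,\mathbb E\,\#\{j:|E_j-E|<s\}\le\Big|\mathbb E\,\mathfrak A\sum_jh(E_j)\Big|\le CL^{2n}s.\qquad∎$$

## 8. Localization

### 8.1. Weighted norms

Let $A_B:W_0(B)\to W_0(B)^*$ be the operator of the form $q_\xi-E$, and $R_B=R_B(E)$ its inverse. Working between these spaces makes commutator bounds unnecessary.

For a bounded real Lipschitz function $\rho(x')$, put $T^\rho=e^\rho Te^{-\rho}$, and let
$$\|T\|_m=\sup_{|\nabla\rho|\le m}\|T^\rho\| .$$
This norm is submultiplicative. For $m\le1$, the multiplier $e^\rho$ acts on each $W(\square_k)$ as a constant times $I+O(m)$. So, if $T$ is a sum of cell forms of norm at most $b$, then
$$\|T^\rho-T\|\le Cmb .\tag{8.1}$$
This is the Combes–Thomas argument. With (7.2) it provides a fixed $m_*>0$ such that, for $|E|\le c_0$,
$$\|(A_B+P)^{-1}\|_{m_*}\le C,\qquad\|(\mathcal H^\varepsilon(\xi)+1)^{-1}\|_{m_*}\le C.\tag{8.2}$$

Fix $|E|\le c_0$. A box of side $L$ is *$m$-good* if $\|R_B\|_m\le e^{\sqrt L}$, and *bad* otherwise.

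### 8.2. Two deterministic lemmata

**Lemma 8.1.** *There is $C_1$ with the following property. Let $\ell$ be large, $\ell\le L\le\exp(\ell^{1/4})$, and $C_1\ell^{-1/2}\le m\le m_*$. Suppose all boxes of side $\ell$ in a box $B$ of side $L$ are $m$-good. Then $\|R_B\|_{m'}\le e^{2\sqrt\ell}$, where $m'=m-C_1\ell^{-1/2}$.*

*Proof.* Take a partition of unity on $B$ by at most $CL^n$ uniformly Lipschitz functions $\varphi_j(x')$ with supports of bounded diameter. Choose boxes $Q_j\subset B$ of side $\ell$ with $\operatorname{dist}(\operatorname{supp}\varphi_j,B\setminus Q_j)\ge c\ell$. Let $\tilde\varphi_j$ be a Lipschitz cut-off that vanishes on $B\setminus Q_j$ and equals $1$ on all cells not touching that set.

For $w\in W_0(B)^*$ put $u_j=R_{Q_j}\varphi_jw$, extended by zero. For $v\in W_0(B)$,
$$\langle A_Bu_j-\varphi_jw,v\rangle=(q_\xi-E)\big(u_j,(1-\tilde\varphi_j)v\big).$$
The right side involves $u_j$ only at distance at least $c\ell-C$ from $\operatorname{supp}\varphi_j$.

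Let $|\nabla\rho|\le m'$. Apply the goodness of $Q_j$ with the weight $\rho+(m-m')\operatorname{dist}(\cdot,\operatorname{supp}\varphi_j)$. For $C_1$ large we obtain
$$\Big\|A_B\sum_jR_{Q_j}\varphi_j-I\Big\|_{m'}\le CL^ne^{\sqrt\ell-cC_1\sqrt\ell}\le\tfrac12 .$$
So $A_B$ has a right inverse of weighted norm at most $CL^ne^{\sqrt\ell}$. Since $A_B$ is symmetric, this is its inverse. ∎

**Lemma 8.2.** *Let $\ell$ be large, $b=\ell^{2n+2}$ and $m\le m_*/2$. Suppose that $\|R_B\|_m\le e^{2\sqrt\ell}$ for a configuration $\xi'$. Let $S$ be a set of $\ell^{n+1}$ sites of $B$, and replace $\xi'|_S$ by a variable $z\in[-1,1]^S$. There is a function $\mathfrak d(z)$, with $\mathfrak d(\xi'|_S)=1$, such that the new resolvent $R_B^z$ satisfies*
$$\|R_B^z\|_m\le\frac{e^b}{|\mathfrak d(z)|},\qquad|\mathfrak d(z)|\ge\big(C\|R_B^z\|\big)^{-C\ell^{2n+1}}.\tag{8.3}$$
*If $\mathcal L$ is analytic, then $\mathfrak d$ is holomorphic with $|\mathfrak d|\le e^b$ for $\max|z_k|\le9$.*

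*Proof.* Let $A',R'$ correspond to $\xi'$, and write the new operator as $A'+D$. The difference $D$ acts only in the cells of $S$, and $\|D\|_{m_*}\le C\varepsilon$. In the analytic case this holds for complex $z$ too.

Put $R_*=(A'+P)^{-1}$, so that $R'=R_*+R_*PR'$. Split $P=P_1+P_2$, where $P_1$ contains the cells within distance $\ell$ of $S$. Its rank is at most $M_1=C\ell^{2n+1}$. Then
$$(A'+D)R'=I+Z+DR_*P_1R',\qquad Z=DR_*+DR_*P_2R' .$$
Subtract $m_*/2$ times the distance to the cells of $S$ from the weight, and use (8.2). This gives $\|DR_*P_2\|_m\le Ce^{-m_*\ell/2}$. Hence $\|Z\|_m\le1/2$, and
$$(A'+D)R'=(I+G)(I+Z),\qquad G=DR_*P_1R'(I+Z)^{-1}.$$
The operator $G$ has rank at most $M_1$, and $\|G\|_m\le e^{2\sqrt\ell}$.

Put $\mathfrak d=\det(I+G)$. Its normalization, holomorphy and upper bound are now clear. The determinant is unchanged by conjugation with $e^\rho$. Writing its modulus as a product of singular values gives
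$$\|(I+G^\rho)^{-1}\|\le(1+\|G^\rho\|)^{2M_1}/|\mathfrak d| .$$
Since $R^z_B=R'(I+Z)^{-1}(I+G)^{-1}$, the first bound in (8.3) follows.

For the second, note that $(I+G)^{-1}=(I+Z)A'R^z_B$. So every eigenvalue of $I+G$ has modulus at least $(C\|R^z_B\|)^{-1}$, and at most $M_1$ eigenvalues differ from $1$. ∎

### 8.3. The induction on scales

Put $I_+=[-c_0,E_\varepsilon+2\varepsilon^{2\kappa}]$, $L_0=\lceil\varepsilon^{-9\kappa}\rceil$ and $m_L=\varepsilon^{3\kappa}+L^{-1/3}$.

**Theorem 8.3.** *Under the hypotheses of Theorem 2.3 there is $\zeta>0$ such that, for small $\varepsilon$, all $E\in I_+$ and all $L\ge L_0$, a box of side $L$ is $m_L$-good with probability at least $1-e^{-L^\zeta}$.*

*Proof.* Let $K=10(n+1)$.

Suppose first that $L_0\le L\le L_0^K$. Outside the event of Theorem 6.1 we have $(q_\omega-E)[u]\ge c\varepsilon^{2\kappa}\|u\|_W^2$. Since $m_L\le2\varepsilon^{3\kappa}$, (8.1) gives $\|R_B\|_{m_L}\le C\varepsilon^{-2\kappa}\le e^{\sqrt L}$. This proves the claim in this range, with some $\zeta\le1/K$ independent of $\varepsilon$.

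Now let $L>L_0^K$, and assume the claim for $\ell=\lceil L^{1/K}\rceil$. Start from $\omega$. As long as $B$ contains a bad box of side $\ell$, pick the first such box and replace its variables by fresh independent copies.

For a prescribed sequence of $\ell$ boxes, the events that each is bad at its turn depend on disjoint sets of independent variables. The procedure therefore makes $\ell$ steps with probability at most
$$\big(L^ne^{-\ell^\zeta}\big)^\ell\le\tfrac12e^{-\ell}.$$
So, outside an event of this probability, $\omega$ can be changed on a set $S$ of $\ell^{n+1}$ sites into a configuration $\xi'$ for which all boxes of side $\ell$ in $B$ are $m_\ell$-good. The existence of such a $\xi'$ is a closed condition on $\omega$. By Lemma 8.1, $\xi'$ satisfies the hypothesis of Lemma 8.2 with $m=m_L$.

Put $t=\sqrt L/2\ge c\ell^{5n+5}$. By (8.3), $B$ is $m_L$-good whenever $|\mathfrak d(\omega|_S)|\ge e^{-t}$.

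*Under Assumption A*, fix $S$, and fix values outside $S$ for which such a $\xi'$ exists. By Lemma 7.1, the conditional probability that $B$ is bad is at most $\exp(-c\ell^{3n+3})$. There are at most $L^{n\ell^{n+1}}$ sets $S$, so the total is at most $\frac12e^{-\ell}$.

*Under Assumption D*, Lemma 7.2 with $s=e^{-2\ell}$ gives $\|R_B\|\le Ce^{2\ell}$ outside an event of probability $\frac12e^{-\ell}$. Then (8.3) gives $|\mathfrak d|\ge e^{-Cb}\ge e^{-t}$.

In both cases $B$ is bad with probability at most $e^{-\ell}\le e^{-L^\zeta}$. ∎

### 8.4. From one energy to an interval

In this subsection and the next, $\varepsilon$ is fixed and constants may depend on it. Put $I=(-c_0/2,E_\varepsilon+\varepsilon^{2\kappa})$. We derive a two-box estimate of the type in [DK], using integration over the energy as in [ETV].

**Lemma 8.4.** *There are $c,\zeta'>0$ with the following property. Let $B,B'$ be disjoint boxes of large odd side $L$, with central cells $\square_x,\square_y$. With probability at least $1-e^{-L^{\zeta'}}$, for every $E\in I$, every weak solution of $\mathcal Hu=Eu$ in $B\cup B'$ satisfies*
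$$\|\chi_xu\|\le e^{-cL}\|u\|_{W(B)}\qquad\text{or}\qquad\|\chi_yu\|\le e^{-cL}\|u\|_{W(B')}.\tag{8.4}$$

*Proof.* Let $\varphi$ be a Lipschitz cut-off equal to $1$ on the outermost layer of cells of $B$ and supported in the two outermost layers. Put $G_B(E)=\chi_xR_B(E)\varphi$. Cutting $u$ off within the outermost layer gives
$$\|\chi_xu\|\le C\|G_B(E)\|\,\|u\|_{W(B)}.$$
If $B$ is good at $E$, then $\|G_B(E)\|\le e^{-cL}$.

Let $\epsilon=e^{-L^\zeta/2}$. By Theorem 8.3, Fubini's theorem and Markov's inequality, the bad energies of each box in $I_+$ have measure at most $\epsilon$, except with probability $2\epsilon$.

Suppose $E\in I$ and $\operatorname{dist}(E,\sigma(\mathcal H_B))\ge3\epsilon$. Then $G_B$ is holomorphic and bounded by $C/\epsilon$ in the disc of radius $2\epsilon$ about $E$. It is bounded by $e^{-cL}$ on at least half of $[E-\epsilon,E+\epsilon]$. The harmonic measure of this set, seen from $E$, is at least an absolute constant. The two-constants theorem gives $\|G_B(E)\|\le e^{-c'L}$. The same holds for $B'$.

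So (8.4) can fail only if an eigenvalue $E'\in I_+$ of $\mathcal H_{B'}$ lies within $6\epsilon$ of $\sigma(\mathcal H_B)$. There are at most $L^n$ such eigenvalues, and they are independent of $\mathcal H_B$. Let $\ell=\lceil L^\zeta\rceil$. For each $E'$, Theorem 8.3 and Lemma 8.1 give
$$\operatorname{dist}(E',\sigma(\mathcal H_B))\ge e^{-2\sqrt\ell}>6\epsilon,$$
except with probability $L^ne^{-\ell^\zeta}$. Any $\zeta'<\zeta^2$ will do. ∎

### 8.5. Proof of Theorem 2.3(ii) and (iii)

Take $L\asymp|x-y|$ in Lemma 8.4. Let $\mathcal H_N$ be the operator on a much larger box of side $N$, with periodic conditions. Let $u_j$ be its orthonormal eigenfunctions with eigenvalues in $I$. By (7.2), $\sum_j\|u_j\|_W^2\le CN^n$. Translation invariance gives $\mathbb E\sum_j\|u_j\|^2_{W(B\cup B')}\le CL^n$.

On the event of Lemma 8.4, for $|h|\le1$ supported in $I$,
$$\|\chi_xh(\mathcal H_N)\chi_y\|\le\sum_j\|\chi_xu_j\|\,\|\chi_yu_j\|\le e^{-cL}\sum_j\|u_j\|^2_{W(B\cup B')}.$$
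Off this event the left side is at most $1$.

Functions of bounded support form a core, so $\mathcal H_N\to\mathcal H$ in the strong resolvent sense. The supremum over Borel functions supported in the open interval $I$ equals that over $C_c(I)$. Fatou's lemma therefore gives
$$\mathbb E\sup_{|h|\le1}\|\chi_xh(\mathcal H)1_I(\mathcal H)\chi_y\|\le CL^ne^{-cL}+e^{-L^{\zeta'}}.\tag{8.5}$$

To pass to (2.1), let $\rho=-m_*|x'-x|/(n+2)$. By (8.2), $e^{(n+2)\rho}(\mathcal H+1)^{-(n+2)}$ is a product of $n+2$ operators. Each is a bounded map $L^2\to W(\Pi)$ followed by $e^\rho:W(\Pi)\to L^2$, and the latter map belongs to the Schatten class of order $n+2$. Hence the trace norm of $\chi_x1_I(\mathcal H)$ is bounded uniformly in $\omega$. Since $\|T\|_{\rm HS}^2\le\|T\|\,\|T\|_1$, (8.5) implies (2.1).

By (8.5) and the RAGE theorem, the spectrum in $I$ is almost surely pure point. By the Borel–Cantelli lemma, almost surely, for each $x$ the event of Lemma 8.4 holds for all but finitely many $y$. Let $u$ be an eigenfunction with eigenvalue in $I$, and choose $x$ with $\chi_xu\ne0$. The first alternative in (8.4) fails for large $L$. The second one gives exponential decay. ∎

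### 8.6. Proof of Theorem 2.2

**Lemma 8.5.** *Let $\mathcal H=\mathcal H^\varepsilon(\xi)\ge0$ have trivial kernel. Suppose $\mathcal H\Psi=0$ has a weak solution with $\chi_0\Psi\ne0$ and $\sup_k\|\Psi\|_{W(\square_k)}<\infty$. Then (2.2) holds for every $I=[0,\eta]$.*

*Proof.* Let $R=(\mathcal H+1)^{-1}$. By (8.2), $R^jv$ decays exponentially in the $W$-norm for $v\in L^2(\square)$, and $\|\chi_0R^j\chi_y\|\le C^je^{-m_*|y|}$. Testing the equation with these functions gives
$$\chi_0\Psi=\sum_y\chi_0R^j\chi_y\Psi\qquad\text{for all }j .$$
Suppose the sum in (2.2) is finite. We show that the right side tends to zero as $j\to\infty$, a contradiction.

For large fixed $K$, the terms with $|y|>Kj$ contribute $o(1)$. In the remaining terms, the part $R^j1_{(\eta,\infty)}(\mathcal H)$ contributes at most $Cj^n(1+\eta)^{-j}$.

Finally, $R^j1_I(\mathcal H)\to0$ strongly, because the kernel is trivial. By Pólya's criterion, $(1+|E|)^{-j}$ is the Fourier transform of a probability measure. So $\|\chi_0R^j1_I(\mathcal H)\chi_y\|$ is bounded by the $y$-th term of (2.2), and dominated convergence applies. ∎

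If $\mathcal L$ is transparent, (5.2) gives $q_\xi[u]\ge\frac12q_0[\phi]>0$ for $u\ne0$. The function equal to $\Psi(\varepsilon\xi_k)$ on each $\square_k$ is a solution as in Lemma 8.5. This proves (2.2), which in turn implies $0\in\sigma(\mathcal H)$. ∎

## Appendix A. Proof of Theorem 2.4

Suppose $g(\theta)+g(-\theta)$ is constant. We show that $f=0$, which contradicts Case S. If $\mathcal L$ commutes with conjugation, then $f(\bar v)=\overline{f(v)}$, and we call $f$ *real*.

**Step 1: the poles of $g$ must cancel.** For $z\in\mathbb C^n$ put
$$N_j(z)=\hat f_j(z)\overline{\hat f_j(\bar z)},\qquad\mathcal Q_j=\{z:z\cdot z+\tau_j=0\}.$$
The sum $\sum_{j,k^*}|\hat f_j(z+k^*)|^2/(1+|k^*|^2+\tau_j)$ is the squared norm of $f(e^{iz\cdot x'}\,\cdot)$ on periodic functions. It is therefore locally bounded in $z$. Hence (2.3) continues to the meromorphic function
$$g(z)=\sum_{j,k^*}\frac{N_j(z+k^*)}{(z+k^*)\cdot(z+k^*)+\tau_j}.$$
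The polar quadrics form a locally finite family. Any other one meets $\mathcal Q_j$ at most within a hyperplane with real normal. For $n\ge2$, such a hyperplane contains no irreducible component of $\mathcal Q_j$. Constancy of $g(z)+g(-z)$ thus forces
$$N_j(z)+N_j(-z)=0\qquad\text{on }\mathcal Q_j.\tag{A.1}$$

**Step 2: $\hat f_0$ vanishes on the cone $\mathcal Q_0$.** Otherwise let $H$ be the first homogeneous Taylor term of $\hat f_0$ that does not vanish there. The lowest order term of (A.1) gives $H(z)\overline{H(\bar z)}=0$ on $\mathcal Q_0$.

For $n\ge3$ the cone is irreducible and invariant under conjugation, so $H$ vanishes on it. For real $f$ we have $\overline{H(\bar z)}=H(-z)=\pm H(z)$, with the same conclusion. Either way we have a contradiction.

**Step 3: $\hat f_j$ vanishes on $\mathcal Q_j$ for $j\ge1$.** Put $\Phi(\nu)=\hat f_j(i\sqrt{\tau_j}\,\nu)$ for $\nu\in\mathbb S^{n-1}$. The set $i\sqrt{\tau_j}\,\mathbb S^{n-1}$ is a maximal totally real submanifold of the connected complex manifold $\mathcal Q_j$. So it suffices to prove $\Phi\equiv0$. By (A.1),
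$$\operatorname{Re}\Phi(\nu)\overline{\Phi(-\nu)}=0 .$$
For real $f$ the function $\Phi$ is real, and the claim follows from analyticity.

Let $n\ge3$ and suppose $\Phi\not\equiv0$. Call a continuous real function $\varrho$ a *signed modulus* if $|\varrho|=|\Phi|$ and $\varrho$ is real-analytic off a closed set of codimension at least two. Such a set does not disconnect a connected open set. So, on a connected open set, a signed modulus is unique up to sign.

Signed moduli exist locally. Indeed, real-analytic germs form a unique factorization domain. Write $\Phi=D\tilde\Phi$, where $D$ is a greatest common divisor of $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$. The zeros of $\tilde\Phi$ have codimension at least two, so $D|\tilde\Phi|$ is a signed modulus. Since $\mathbb S^{n-1}$ is simply connected, there is a global signed modulus $\varrho$.

The functions $\operatorname{Im}\Phi(\nu)\overline{\Phi(-\nu)}$ and $\varrho(\nu)\varrho(-\nu)$ have the same square, and both are analytic on a connected dense open set. So they agree up to a constant sign. The first is odd and the second is even, hence both vanish. This contradicts $\Phi\not\equiv0$.

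**Step 4: conclusion.** The distribution $\varphi\mapsto f(\varphi\psi_j)$ belongs to $W^{-1,2}(\mathbb R^n)$ and is supported in $\overline{\square'}$. The polynomial $z\cdot z+\tau_j$ has no repeated factor. By Steps 2 and 3, the quotient $\hat f_j(z)/(z\cdot z+\tau_j)$ is therefore entire.

We use [H, Theorem 7.3.2]. It states that if a compactly supported distribution has a Fourier transform whose quotient by a polynomial $P$ is entire, then it equals $P(D)U$, where $U$ is supported in the convex hull of its support.

Thus our distribution equals $(-\Delta+\tau_j)U$ with $\operatorname{supp}U\subset\overline{\square'}$. By elliptic regularity, $U\in W_0^{1,2}(\square')$. Since $f$ vanishes on $W_0$,
$$0=f(\overline U\psi_j)=\|\nabla U\|^2+\tau_j\|U\|^2 .$$
Hence $U=0$ for every $j$. The functions $\varphi\psi_j$ span a dense subspace of $W$, so $f=0$. ∎
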